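\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Alg}{\ensuremath{\mathsf{AlgMemLess}}}
\newcommand{\qee}{\hfill\ensuremath{\bigtriangleup}}

\begin{document}
\title{Affine Invariant Synthesis for Distributional Safety in MDPs: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{An Elementary Proof of Affine Invariant Synthesis}
\institute{}
\maketitle

\begin{abstract}
A strategy in a Markov decision process is distributionally safe if it keeps the state distribution inside a given polytope. Akshay, Chatterjee, Meggendorfer and \v{Z}ikeli\'c proved that memoryless strategies can be synthesized together with affine invariants that witness safety, soundly, relatively completely and in PSPACE.

We give a short proof of their theorem, with the same template size. In place of an appeal to linear programming duality, it uses one induction on distributions supported on at most two states. Its only external ingredient is that the existential theory of the reals is in PSPACE, a fact which we show the theorem itself implies. If the template counts vertices instead of inequalities, even the induction disappears, and relative completeness extends to general strategies.

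\keywords{Markov decision processes \and distributional safety \and invariant synthesis}
\end{abstract}

\section{Introduction}
Once a strategy is fixed, a Markov decision process (MDP) moves a distribution over its states along a deterministic trajectory. Distributional safety asks that this trajectory never leave a polytope $H$. The question is \textsc{Positivity}-hard already for Markov chains~\cite{AAOW}.

Akshay, Chatterjee, Meggendorfer and \v{Z}ikeli\'c~\cite{ACMZ} therefore search for safety proofs of a fixed shape: a memoryless strategy and an invariant given by $N$ affine inequalities. Their main theorem~\cite[Theorem~4]{ACMZ} says that their algorithm \Alg{} for this task is sound, relatively complete and in PSPACE. The proof writes down quantified implications and removes the quantifiers by quoting an affine form of Farkas' lemma. A second algorithm, modelled on Handelman's theorem, handles general strategies without a completeness guarantee.

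How much of this machinery is needed? When $N=0$, an inequality holds for all distributions exactly when it holds in every state. We reduce to this case by removing the inequalities one at a time, each at the price of a change of state space.

\paragraph*{Our contributions} are as follows.
\begin{enumerate}
\item We prove the main theorem of~\cite{ACMZ} in full, including for \Alg{} itself. The proof consists of Lemma~\ref{lem:two} and Theorem~\ref{thm:main}. It uses no separation theorem, closedness of cones, optimal bases or non-emptiness condition.
\item With templates that list the vertices of the invariant, we obtain the same three guarantees from convexity alone, for both memoryless and general strategies (Theorem~\ref{thm:vertex}).
\item We show that the two ingredients of the first proof are forced by its conclusion. In particular, the synthesis problem is $\exists\mathbb{R}$-complete (Section~\ref{sec:disc}).
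\end{enumerate}

\subsection{Related Work}
\paragraph*{Distributional certificates.}
The method of~\cite{ACMZ} builds on constraint-based invariant generation for programs~\cite{CSS}. It has been extended to reach-avoid, $\omega$-regular and entropy objectives~\cite{ACMZ24,ANZ,AGNS}. The most recent of these papers still treats inductiveness by quoting Farkas' lemma.

\paragraph*{Invariant polyhedra.}
Characterizing invariance by a non-negative matrix is classical in control theory~\cite{Bit,Hen}. The closest earlier work is by Janak and A\c{c}\i{}kme\c{s}e~\cite[Sec.~III]{JA}. For a fixed Markov chain, the matrix inequalities we use are theirs. They start from strong duality, derive a containment criterion for non-empty polytopes, and specialize it to the simplex. We replace that chain of results by a direct argument on the simplex.

Checking controlled invariance at the vertices goes back to Gutman and Cwikel~\cite{GC}. For MDPs, state--action variables and vertex descriptions of a \emph{given} safe set appear in~\cite{AGV}. Section~\ref{sec:vertex} applies these ideas with the vertices as unknowns.

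\paragraph*{Theorems of the alternative.}
Lemma~\ref{lem:two} is a form of Farkas' lemma, and its statement is not new. Pairing positive with negative entries is the idea of Fourier--Motzkin elimination and the double description method~\cite{Sch}. Other short proofs of the conic form are in~\cite{Bar,Kag}. Phrased for distributions, the induction gives exactly the form needed here, and we never have to show that the pairs generate anything.

\paragraph*{Real decision procedures.}
One could also pass the quantified constraints to a procedure for $\exists\forall$ sentences~\cite{Ren}, which a recent preprint places in the counting hierarchy~\cite{OAI}. That moves the work into a much deeper theorem and says nothing about \Alg{}. We use neither result.

\section{Preliminaries}
For a finite set $S$, let $\Delta(S)$ be the set of distributions on $S$, and let $e_s$ be the point mass at $s$. Distributions are row vectors and functions $f:S\to\mathbb{R}$ are column vectors, so $\mu f$ is the expectation of $f$. Inequalities between matrices are entrywise. A matrix is \emph{stochastic} if its rows are distributions.

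\subsection{Markov Systems}
An MDP has a set $S$ of $n$ states, a finite non-empty set $\Act(s)$ of actions for each state $s$, and a successor distribution $\delta(s,a)\in\Delta(S)$ for each state--action pair. A \emph{strategy} chooses a distribution over actions given the history. With an initial distribution $\mu_0$, it determines the distribution $\mu_t$ of the state at each time $t$.

A \emph{memoryless} strategy $\pi$ consists of distributions $\pi(s,\cdot)\in\Delta(\Act(s))$. It gives $\mu_t=\mu_0P_\pi^t$, where row $s$ of $P_\pi$ is $\sum_a\pi(s,a)\delta(s,a)$.

\subsection{Affine Sets and Real Constraints}
An affine form $\varphi$ agrees on $\Delta(S)$ with the expectation of $s\mapsto\varphi(e_s)$. Hence the sets of distributions given by $N$ non-strict affine inequalities are exactly the sets
\[
I(G)=\{\mu\in\Delta(S)\mid \mu G\ge0\},\qquad G\in\mathbb{R}^{n\times N}.
\]
We call them \emph{affine}. For complexity bounds we use, as does~\cite{ACMZ}, Canny's theorem~\cite{Can}: \emph{whether a finite system of polynomial equations and inequalities with rational coefficients has a real solution can be decided in PSPACE.}

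\section{Problem Statement and Examples}
We are given an MDP, an initial distribution $\mu_0$ and a safe set $H=I(F)$. We say that $\mu_0$ is \emph{$H$-safe} under a strategy if $\mu_t\in H$ for all $t\ge 0$. A set $I\subseteq\Delta(S)$ is an \emph{inductive invariant} under a memoryless strategy $\pi$ if $\mu_0\in I$ and $\mu P_\pi\in I$ for all $\mu\in I$.

\begin{quote}
\textbf{Problem.} Given also a template size $N$, find a memoryless strategy and an inductive invariant $I\subseteq H$ defined by $N$ affine inequalities.
\end{quote}

We keep the conventions of~\cite{ACMZ}. An algorithm builds a constraint system and returns a solution supplied by a solver. Completeness means that every valid pair $(\pi,I)$ occurs among the solutions. The space bound concerns building and deciding the system, for rational input and unary template size.

\begin{example}[from~\cite{ACMZ}]\label{ex:run}
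There are three states $A,B,C$. In $A$, action $a$ stays and action $b$ moves to $B$. State $B$ moves to $C$, and $C$ moves to $A$ or $C$ with probability $\frac12$ each. We consider two queries:
\begin{enumerate}
\item[(i)] $\mu_0=(\frac13,\frac13,\frac13)$ and $H=\{\mu\mid\mu(C)\ge\frac14\}$;
\item[(ii)] $\mu_0=(\frac34,\frac14,0)$ and $H=\{\mu\mid\mu(B)=\frac14\}$.
\end{enumerate}
The first has a memoryless solution, while the second needs infinite memory.\qee
\end{example}

\section{Proving Inequalities by Two-Point Distributions}
The following lemma turns an implication between expectations into an inequality that can be checked state by state.

\begin{lemma}\label{lem:two}
Let $f,g_1,\dots,g_N$ be real functions on a finite set $S$. Suppose that $\mu f\ge0$ for every $\mu\in\Delta(S)$ with $\mu g_1,\dots,\mu g_N\ge0$. Then $f\ge\sum_i y_ig_i$ for some $y_1,\dots,y_N\ge0$.
\end{lemma}
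\begin{proof}
We use induction on $N$, for all finite sets at once (the empty set is trivial). For $N=0$, apply the hypothesis to point masses.

For $N\ge1$, put $g=g_N$. Let $T$ be the finite set consisting of the point masses $e_s$ with $g(s)\ge0$ and, for each pair with $g(s)>0>g(t)$, the distribution on $\{s,t\}$ under which $g$ has mean zero, namely
\[
\frac{g(s)\,e_t-g(t)\,e_s}{g(s)-g(t)}.
\]
View $f,g_1,\dots,g_{N-1}$ as functions on $T$ by taking expectations. A distribution on $T$ averages to some $\mu\in\Delta(S)$ with the same expectations, and $\mu g\ge0$ holds automatically. So the hypothesis holds on $T$ with $N-1$ constraints.

By induction, there are $y_1,\dots,y_{N-1}\ge0$ such that $d=f-\sum_{i<N}y_ig_i$ has non-negative mean under every member of $T$. That is,
\[
d(s)\ge0\quad\text{if }g(s)\ge0,\qquad
\frac{d(s)}{g(s)}\ge\frac{d(t)}{g(t)}\quad\text{if }g(s)>0>g(t).
\]
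Let $y_N$ be the largest of $0$ and the ratios $d(t)/g(t)$ with $g(t)<0$. Then $d\ge y_Ng$. This holds by the choice of $y_N$ where $g<0$, and by the display where $g\ge0$.\qed
\end{proof}

\section{Algorithms for Invariant Synthesis}
\subsection{Inequality Templates and Memoryless Strategies}
The algorithm has two steps.

\paragraph*{Step 1: Writing the System.}
The unknowns are a memoryless strategy $\pi$, a matrix $G\in\mathbb{R}^{n\times N}$, and matrices $Y,Z\ge0$. The constraints are
\begin{equation}\label{eq:sys}
\mu_0G\ge0,\qquad P_\pi G\ge GY,\qquad F\ge GZ.
\end{equation}

\paragraph*{Step 2: Solving It.}
If there is a solution, return $\pi$ and $I(G)$.

\medskip
For comparison, we recall the system solved by \Alg{}. Its unknowns are $\pi$ and affine forms $\varphi_1,\dots,\varphi_N$ in $x\in\mathbb{R}^n$, subject to $\varphi_i(\mu_0)\ge0$. Let $\psi$ range over the forms $x_s$, $1-x_s$ and $\pm(\sum_sx_s-1)$, which define $\Delta(S)$. The \emph{targets} are the forms $\varphi_i(xP_\pi)$, the forms defining $H$, and the forms $\psi(x)$ and $\psi(xP_\pi)$. For each target $\varphi$, the system requires a coefficientwise identity with fresh multipliers:
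\begin{equation}\label{eq:old}
\varphi=\sum_iy_i\varphi_i+\sum_\psi z_\psi\psi,\qquad y_i,z_\psi\ge0.
\end{equation}

\begin{theorem}[{\cite[Theorem~4]{ACMZ}}]\label{thm:main}
The following hold for the algorithm above and for \Alg{}.

\emph{Soundness}: If $\pi$ and $I$ are returned, then $I\subseteq H$ is an inductive invariant under $\pi$, and $\mu_0$ is $H$-safe under $\pi$.

\emph{Completeness}: If $I\subseteq H$ is an inductive invariant under a memoryless strategy $\pi$ and is defined by $N$ affine inequalities, then $(\pi,I)$ is a solution at template size $N$. In particular, there is a least template size that produces it.

\emph{Complexity}: The algorithm is in PSPACE in the size of the input and $N$.
\end{theorem}
\begin{proof}
For soundness, take a solution of~\eqref{eq:sys} and $\mu\in I(G)$. Then
\[
\mu P_\pi G\ge\mu GY\ge0\qquad\text{and}\qquad\mu F\ge\mu GZ\ge0.
\]
So $I(G)$ is closed under $P_\pi$ and lies in $H$. It contains $\mu_0$, hence every $\mu_t$.

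For completeness, write $I=I(G)$. Then $\mu_0G\ge0$, and every column $f$ of $P_\pi G$ or of $F$ has $\mu f\ge0$ for all $\mu\in I(G)$. Lemma~\ref{lem:two} gives $y\ge0$ with $f\ge Gy$. Take these vectors as the columns of $Y$ and $Z$.

For complexity, both systems have degree at most two and can be written down in polynomial time, so Canny's theorem applies.

It remains to check that both systems admit the same pairs $(\pi,I)$. Put $G(s,i)=\varphi_i(e_s)$ and, for a target $\varphi$, put $f(s)=\varphi(e_s)$. Evaluating~\eqref{eq:old} at each $e_s$ gives $f\ge Gy$. Conversely, suppose $r=f-Gy\ge0$ with $y\ge0$. The affine form $\varphi-\sum_iy_i\varphi_i-\sum_sr(s)x_s$ vanishes at every $e_s$, so it is a real multiple of $\sum_sx_s-1$. This gives~\eqref{eq:old}. For the targets $\psi(x)$ and $\psi(xP_\pi)$ we have $f\ge0$, so $y=0$ works. For the other targets, $f$ runs through the columns of $P_\pi G$ and $F$, as in~\eqref{eq:sys}.\qed
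\end{proof}

\begin{example}
In query~(i) of Example~\ref{ex:run}, let $\pi$ always play $b$. The invariant given in~\cite{ACMZ} has columns $g_1=(-1,-1,3)^\top$ and $g_2=(-1,0,1)^\top$, and we may take $F=g_1$. The whole safety proof is $\mu_0G=(\frac13,0)$ together with
\[
P_\pi g_1=(-1,3,1)^\top\ge g_2,\qquad P_\pi g_2=(0,1,0)^\top\ge0.
\]
\qee
\end{example}

\subsection{Vertex Templates and General Strategies}\label{sec:vertex}
The statement in~\cite{ACMZ} asks only that \emph{some} template size produce a given invariant. If we let the template list vertices, Lemma~\ref{lem:two} is no longer needed. This section is independent of the proof above.

\paragraph*{Step 1: Writing the System.}
Let $E$ and $D$ be the matrices whose rows, indexed by state--action pairs $(s,a)$, are $e_s$ and $\delta(s,a)$ respectively. For template size $m$, the unknowns are stochastic matrices $\lambda$ of size $1\times m$, $\Lambda$ of size $m\times m$, and $W$ with $m$ rows and one column per state--action pair. Writing $V=WE$, the constraints are
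\begin{equation}\label{eq:vert}
\mu_0=\lambda V,\qquad WD=\Lambda V,\qquad VF\ge0.
\end{equation}
The \emph{memoryless variant} has a further unknown $\pi$ and the further constraints $W(k,(s,a))=V(k,s)\,\pi(s,a)$.

\paragraph*{Step 2: Solving It.}
Given a solution, return the convex hull $I$ of the rows of $V$ and the following strategy. Put $w_t=\lambda\Lambda^tW$. At time $t$ in state $s$, play $a$ with probability $w_t(s,a)/(w_tE)(s)$, or arbitrarily if the denominator is zero. The memoryless variant returns $\pi$ instead.

\medskip
Call a set $I\ni\mu_0$ a \emph{controlled invariant} if for each $\mu\in I$ there is a memoryless $\pi_\mu$ with $\mu P_{\pi_\mu}\in I$. In the terminology of~\cite{ACMZ}, $I$ is inductive under some distribution strategy.

\begin{theorem}\label{thm:vertex}
\emph{Soundness}: The returned set $I\subseteq H$ is a controlled invariant, and $\mu_0$ is $H$-safe under the returned strategy.

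\emph{Completeness}: Every affine controlled invariant $I\subseteq H$ arises from a solution of~\eqref{eq:vert} for some $m$.

\emph{Complexity}: The algorithm is in PSPACE in the size of the input and $m$.

The same holds for the memoryless variant, with inductive invariants under $\pi$ in place of controlled invariants.
\end{theorem}
\begin{proof}
For soundness, $VF\ge0$ gives $I\subseteq H$. At a point $\alpha V\in I$ with $\alpha\in\Delta(\{1,\dots,m\})$, choose actions according to the conditional probabilities of $\alpha W$. The next distribution is $\alpha WD=\alpha\Lambda V\in I$. By induction, the returned strategy has $\mu_t=\lambda\Lambda^tV\in I$. In the memoryless variant, $VP_\pi=WD=\Lambda V$, so $I$ is inductive under $\pi$.

For completeness, we first recall why $I=I(G)$ is the convex hull of finitely many points. Consider the inequalities $\mu(s)\ge0$ and $\mu G\ge0$ that are tight at $\mu\in I$. If they and $\sum_s\mu(s)=1$ determine $\mu$, call $\mu$ a vertex. There are finitely many vertices. Otherwise they remain tight along a line through $\mu$. This line meets the bounded set $I$ in a segment whose endpoints each have a further tight inequality. Downward induction on the number of tight inequalities shows that $\mu$ is a convex combination of vertices.

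Let $v_1,\dots,v_m$ be the vertices, and set $W(k,(s,a))=v_k(s)\,\pi_{v_k}(s,a)$, with $\pi_{v_k}=\pi$ in the memoryless case. The rows of $V$ are the $v_k$, so $VF\ge0$. The rows of $WD$ and the point $\mu_0$ lie in $I$, so they are convex combinations of the $v_k$. The coefficients give $\Lambda$ and $\lambda$.

Finally, the system is quadratic and of polynomial size, so Canny's theorem applies.\qed
\end{proof}

\begin{example}
For query~(ii) of Example~\ref{ex:run}, order the state--action pairs as $(A,a)$, $(A,b)$, $B$, $C$. A solution is
\[
\lambda=(1,0),\qquad
\Lambda=\begin{pmatrix}1/2&1/2\\0&1\end{pmatrix},\qquad
W=\begin{pmatrix}1/2&1/4&1/4&0\\0&1/4&1/4&1/2\end{pmatrix}.
\]
Thus two vertices describe a strategy with infinite memory.\qee
\end{example}

\section{Discussion and Variants}\label{sec:disc}
\paragraph*{The Two Template Sizes.}
The number $m$ of vertices can be exponential in the size of a description by inequalities. So Theorem~\ref{thm:vertex} does not give the bound in terms of $N$, and Theorem~\ref{thm:main} is the full-strength result. For general strategies, Theorem~\ref{thm:vertex} offers a relatively complete alternative to the second algorithm of~\cite{ACMZ}. We make no claim about that algorithm itself.

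\paragraph*{Necessity of the Lemma.}
Apply the completeness part of Theorem~\ref{thm:main} to the Markov chain in which every state is absorbing, with $F=f$ and $\mu_0\in I(G)$. The resulting $Z$ is the vector $y$ of Lemma~\ref{lem:two}. Hence any proof that \Alg{} accepts every valid $G$ also proves the lemma for non-empty $I(G)$.

\paragraph*{Necessity of Canny's Theorem.}
The class $\exists\mathbb{R}$ consists of the problems reducible in polynomial time to the existential theory of the reals. By the next proposition, the complexity part of Theorem~\ref{thm:main} implies $\exists\mathbb{R}\subseteq\mathrm{PSPACE}$, which is the one result its proof quotes.

\begin{proposition}
Given an MDP, $\mu_0$, $H$ and $N$ in unary, it is $\exists\mathbb{R}$-complete to decide whether some memoryless strategy has an inductive invariant $I\subseteq H$ defined by $N$ affine inequalities.
\end{proposition}
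\begin{proof}
Membership follows from~\eqref{eq:sys}. The following problem is $\exists\mathbb{R}$-hard~\cite[Lemma~23]{BHT}: given finitely many integer $k\times k$ matrices $Q$, decide whether some $x\in\Delta(\{1,\dots,k\})$ has $xQx^\top\ge0$ for all of them. Let $L$ bound the absolute values of their entries.

Take states $u_i$ and $v_{ij}$ for $0\le i\le k$ and $1\le j\le k$, and an absorbing state. In $u_i$, action $j$ leads to $v_{ij}$. State $v_{0j}$ leads to $u_j$, and every other $v_{ij}$ leads to the absorbing state. Let $\mu_0$ put mass $c=1/(k+1)$ on each $u_i$. With $i,j$ ranging over $1,\dots,k$, define $H$ by
\[
\mu(v_{ij})\ge\mu(v_{0j})\ \text{ for all }i,j,\qquad
\sum_{i,j}Q_{ij}\,\mu(v_{ij})+kL\sum_j\mu(v_{0j})\ge0\ \text{ for all }Q.
\]

Fix a memoryless $\pi$ and put $x=\pi(u_0,\cdot)$. The $v$-states carry mass only at times $1$ and $3$. At time $1$, the second family of constraints always holds, and the first holds exactly when $\pi(u_i,\cdot)=x$ for all $i$. In that case $\mu_3(v_{ij})=cx_ix_j$ and $\mu_3(v_{0j})=0$, so $\mu_3\in H$ exactly when $xQx^\top\ge0$ for all $Q$. Hence a safe memoryless strategy exists if and only if the instance is solvable.

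For a safe $\pi$, we have $\mu_5=\mu_4$, so the convex hull of $\mu_0,\dots,\mu_4$ is an inductive invariant inside $H$. Its affine hull needs at most $n$ equations, and it has at most $2^5$ facets. Thus $N=2n+32$ suffices.\qed
\end{proof}

\section{Conclusion}
Apart from deciding a quadratic system, the synthesis theorem of~\cite{ACMZ} needs only three matrix inequalities and one induction on two-point distributions. With vertex templates, convexity suffices and general strategies are covered as well. We have not compared the encodings experimentally.

\end{document}
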